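\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,times,enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\op}{\operatorname}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GL}{\op{GL}}
\newcommand{\PGL}{\op{PGL}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\im}{\op{Im}}
\newcommand{\wt}{\op{wt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\brac}[1]{\langle #1 \rangle}
\newcommand{\defn}{\textbf}

\begin{document}

\title{Enumeration of Nondegenerate Hypermatrices with Two and Three Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

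\begin{abstract}
Koprowski and Lewis conjectured a product formula for the number of nondegenerate $2\times(k+1)\times k$ hypermatrices over $\FF_q$ that vanish on a given plane partition. We prove their conjecture and extend it to every format $2\times n\times k$. The product makes sense in every three-dimensional boundary format. We show that it gives the total number of nondegenerate hypermatrices in the formats $3\times5\times3$ and $3\times6\times4$, but not in the format $3\times7\times5$. There the number is the product plus an explicit multiple of Ramanujan's $\tau$-function, and so is not a polynomial in $q$.
\end{abstract}
\maketitle

\section{Introduction}

The invertible matrices over $\FF_q$ supported on a Ferrers board are counted by a product with one factor for each column. This is the full-rank case of Haglund's theorem \cite{haglund} relating matrices over finite fields to $q$-rook numbers. We study how far this product formula survives in three dimensions, where invertibility is replaced by the nonvanishing of the hyperdeterminant \cite{gkz}.

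Aitken \cite{aitken} found that there are $q^{k^2}(q-1)^{2k}[k+1]!_q[k]!_q$ nondegenerate hypermatrices of format $2\times(k+1)\times k$. Here $[n]_q=(q^n-1)/(q-1)$ and $[n]!_q=[1]_q\cdots[n]_q$. Koprowski and Lewis \cite[Conj.~3.1]{KL} conjectured that those vanishing on a plane partition $\brac{\lambda,\mu}$ are counted by
\begin{equation}\label{eq:KL}
q^{k^2}(q-1)^{2k}\prod_{j=1}^k[k+2-j-\lambda_j]_q\,[k+1-j-\mu_j]_q .
\end{equation}
They verified this for $\mu=\emptyset$, for the maximal plane partition, and for $k=2$. Their main theorem \cite[Thm.~4.1]{KL} says that the count is always $q^{k^2}(q-1)^{2k}$ times a polynomial with nonnegative integer coefficients and the predicted value at $q=1$. They also asked whether larger formats have similarly pleasant enumerations \cite[\S5.2]{KL}.

After fixing notation in Section~\ref{sec:prelim}, we prove \eqref{eq:KL} in Section~\ref{sec:two}, as a special case of a formula for all formats $2\times n\times k$ (Theorem~\ref{thm:two}). The proof builds the hypermatrix one column at a time. Its key input is a lemma of Arora, Ram, and Venkateswarlu \cite{ARV}, who used it to reprove a count of unimodular matrix pencils due to Helmke, Jordan, and Lieb \cite{HJL}.

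Most of our work is in Section~\ref{sec:three}, which treats hypermatrices with three faces. Theorem~\ref{thm:two} suggests that the number of nondegenerate $m\times n\times k$ hypermatrices should be $\prod_{i=0}^{m-1}\prod_{j=0}^{k-1}(q^n-q^{i+j})$. Theorem~\ref{thm:three} confirms this for $m=3$ and $k\le4$. It also shows that, for $q$ prime, the number of $3\times7\times5$ hypermatrices with nonzero hyperdeterminant is
\[
\prod_{i=0}^{2}\prod_{j=0}^{4}(q^7-q^{i+j})\;+\;q\,\tau(q)\,|\PGL_3(\FF_q)|\,|\PGL_5(\FF_q)|\,|\GL_7(\FF_q)|,
\]
where $\sum_n\tau(n)x^n=x\prod_{n\geq1}(1-x^n)^{24}$. We deduce that every format $3\times(k+2)\times k$ with $k\geq5$ has a plane partition for which the count is not a polynomial in $q$ (Corollary~\ref{cor:nonpoly}). So even the weak form of the conjecture does not extend to these formats.

The proof sieves with reciprocal zeta functions, a standard device in point counting (see for example \cite{bergstrom}), and reduces the error term to a sum over plane cubics. The function $\tau$ then enters through the formulas of Birch \cite{birch} and Ihara \cite{ihara}. Traces of Hecke operators arise from sums over cubics in the same way in Kaplan's work on Reed--Muller codes \cite{kaplan}. Section~\ref{sec:further} lists the cases that we leave open.

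\section{Hypermatrices and Plane Partitions}\label{sec:prelim}

We regard a \defn{hypermatrix} $M$ of format $m\times n\times k$ as a list of $n\times k$ matrices $M_1,\dots,M_m$ over $\FF_q$, called its \defn{faces}. A bar denotes extension of scalars to $\ol\FF_q$, and $\GL_k$ and $\PGL_k$ denote the groups over $\FF_q$.

\begin{definition}
The hypermatrix $M$ is \defn{nondegenerate} if $M(\xi)=\xi_1M_1+\dots+\xi_mM_m$ has rank $k$ for every nonzero $\xi\in\ol\FF_q^{\,m}$.
\end{definition}

In the \defn{boundary format} $n=m+k-1$, this holds exactly when the hyperdeterminant of $M$ is nonzero \cite[Lemma~2.3]{aitken}. If $m,k\geq1$ and $n\le m+k-2$, then every hypermatrix is degenerate, because $n$ bilinear forms have a common zero on $\PP^{m-1}\times\PP^{k-1}$.

\begin{definition}
A \defn{plane partition} $P=\brac{\lambda^{(1)},\dots,\lambda^{(m)}}$ of format $m\times n\times k$ is an array of integers $0\le\lambda^{(i)}_j\le n$, for $1\le i\le m$ and $1\le j\le k$, that weakly decreases in $i$ and in $j$. Its \defn{heights} are $h_{ij}=n-\lambda^{(i)}_j$. A hypermatrix \defn{respects} $P$ if, for all $i$ and $j$, column $j$ of $M_i$ vanishes below row $h_{ij}$.
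\end{definition}

We write $\NN(P)$ for the number of nondegenerate hypermatrices that respect $P$, and $\NN_{m,n,k}$ for the number of all nondegenerate hypermatrices of format $m\times n\times k$. The formula under investigation is
\begin{equation}\label{eq:product}
\NN(P)=\prod_{i=1}^m\prod_{j=1}^k\bigl(q^{h_{ij}}-q^{i+j-2}\bigr).
\end{equation}
For $m=1$ it is the classical count of matrices of full column rank on a Ferrers board.

\section{Two Faces and the Conjecture of Koprowski and Lewis}\label{sec:two}

\begin{thm}\label{thm:two}
For every plane partition $P=\brac{\lambda,\mu}$ of format $2\times n\times k$,
\[
\NN(P)=\prod_{j=1}^k\bigl(q^{n-\lambda_j}-q^{j-1}\bigr)\bigl(q^{n-\mu_j}-q^{j}\bigr).
\]
\end{thm}

The next lemma is a restatement of \cite[Lemma~2.10]{ARV}. The original proof uses Brunovsk\'y's normal form to reduce to a count of coprime polynomials. For completeness we give a short variant that needs no normal form.

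\begin{lemma}[Arora--Ram--Venkateswarlu]\label{lem:ARV}
Let $(M_1,M_2)$ be nondegenerate of format $2\times n\times r$, where $r\geq0$, and let $v_1\in\FF_q^n\setminus\im M_1$. Then $([M_1\mid v_1],[M_2\mid v_2])$ is nondegenerate for exactly $q^n-q^{r+1}$ vectors $v_2\in\FF_q^n$.
\end{lemma}

\begin{proof}
By nondegeneracy, the $\FF_q[x]$-module $F=\FF_q[x]^n/(xM_1+M_2)\FF_q[x]^r$ is free. The enlarged pair is nondegenerate if and only if the class of $xv_1+v_2$ in $F$ is divisible by no irreducible polynomial.

Define the degree of a class to be the least degree of a representative, and let $F_0$ be the set of classes of constant vectors. Every nonzero relation has positive degree and leading coefficient in $\im M_1$. Hence distinct constant vectors have distinct classes, and a representative of positive degree is minimal exactly when its leading coefficient is not in $\im M_1$. It follows that $\deg(gy)=\deg g+\deg y$ for $y\notin F_0$ and $g\neq0$. It also follows that the coset $\Lambda=xv_1+F_0$ consists of $q^n$ classes of degree $1$.

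Suppose that $gy\in\Lambda$, with $g$ monic of degree $d$. Then $y,xy,\dots,x^{d-1}y\in F_0$: if $i<d$ were minimal with $x^iy\notin F_0$, then $gy$ would have degree $d-i+\deg(x^iy)\geq2$. Therefore $g'y\in\Lambda$ for every monic $g'$ of degree $d$. So the number $c_d$ of elements of $\Lambda$ divisible by $g$ depends only on $d$. We have $c_0=q^n$. We also have $c_1=q^r$, since a constant vector $w$ satisfies $xw\in\Lambda$ exactly when $w-v_1\in\im M_1$.

The M\"obius function of $\FF_q[x]$, summed over the monic polynomials of degree $d$, gives $1$ for $d=0$, gives $-q$ for $d=1$, and gives $0$ for $d\geq2$. By inclusion-exclusion, the number we want is $c_0-qc_1$.
\end{proof}

We identify $\FF_q^\alpha$ with the set of vectors in $\FF_q^n$ that vanish below row $\alpha$.

\begin{cor}\label{cor:column}
Let $\alpha\le\beta\le n$. Let $(M_1,M_2)$ be nondegenerate of format $2\times n\times r$, with $\im M_1\subseteq\FF_q^\alpha$ and $\im M_2\subseteq\FF_q^\beta$. Then $([M_1\mid v_1],[M_2\mid v_2])$ is nondegenerate for exactly $(q^\alpha-q^r)(q^\beta-q^{r+1})$ pairs $(v_1,v_2)\in\FF_q^\alpha\times\FF_q^\beta$.
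\end{cor}

\begin{proof}
We must choose $v_1$ in $\FF_q^\alpha\setminus\im M_1$. Since $\alpha\le\beta$, all columns of both faces lie in $\FF_q^\beta$. So Lemma~\ref{lem:ARV} applies with $\beta$ in place of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The first $j$ columns of a nondegenerate hypermatrix form a nondegenerate hypermatrix. Suppose the first $j-1$ columns have been chosen. Because $P$ is a plane partition, Corollary~\ref{cor:column} applies with $r=j-1$, $\alpha=n-\lambda_j$, and $\beta=n-\mu_j$. It gives the $j$th factor of the product.
\end{proof}

\begin{cor}[{\cite[Conj.~3.1]{KL}}]
Let $P=\brac{\lambda,\mu}$ have format $2\times(k+1)\times k$, with $\lambda_j\le k+1-j$ and $\mu_j\le k-j$ for all $j$. Then $\NN(P)$ is given by \eqref{eq:KL}.
\end{cor}

\begin{proof}
The $j$th factor in Theorem~\ref{thm:two} is $q^{2j-1}(q-1)^2[k+2-j-\lambda_j]_q[k+1-j-\mu_j]_q$.
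\end{proof}

\section{Three Faces and Ramanujan's Function}\label{sec:three}

For $q=p^r$ with $p$ prime, put $\tau_q=\beta^r+\beta'^{\,r}$, where $\beta$ and $\beta'$ are the roots of $x^2-\tau(p)x+p^{11}$. Thus $\tau_p=\tau(p)$, and $\tau_q=\tau(q)-p^{11}\tau(q/p^2)$ when $r\geq2$.

\begin{thm}\label{thm:three}
Let $q$ be a prime power and $n\geq0$. For $1\le k\le4$,
\[
\NN_{3,n,k}=\prod_{i=0}^2\prod_{j=0}^{k-1}(q^n-q^{i+j}).
\]
For $k=5$,
\[
\NN_{3,n,5}=\prod_{i=0}^2\prod_{j=0}^{4}(q^n-q^{i+j})+q\,\tau_q\,|\PGL_3|\,|\PGL_5|\prod_{i=0}^6(q^n-q^i).
\]
\end{thm}

The plan is as follows. For fixed $q$ and $k$, the proportion of nondegenerate hypermatrices is a polynomial in $q^{-n}$ of degree at most $3k$, and we know $k+2$ of its roots. It is therefore enough to find its coefficients in low degree. We compare these with the coefficients of the product, using a reciprocity law that comes from transposing the faces. The first discrepancy is a sum over plane cubics, which we then evaluate.

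\subsection{A sieve and a reciprocity law}

Let $A=\FF_q^3$, $\PP^2=\PP(A)$, and $V=\FF_q^k$. For a subspace $L\subseteq A\otimes V$ and a point $\xi\in\PP^2(\ol\FF_q)$, let
\[
K_\xi(L)=\{v\in\ol V:\xi\otimes v\in\ol L\}.
\]
Put $\one_L=1$ if every $K_\xi(L)$ is zero, and $\one_L=0$ otherwise. A hypermatrix of format $3\times n\times k$ is a linear map $M:A\otimes V\to\FF_q^n$, and $K_\xi(\ker M)=\ker M(\xi)$. So $M$ is nondegenerate if and only if $\one_{\ker M}=1$.

\begin{definition}
A \defn{configuration} in $V$ is a Frobenius-equivariant family $S=(U_\xi)$ of subspaces of $\ol V$, indexed by $\PP^2(\ol\FF_q)$ and almost all zero. Write $d_\xi=\dim U_\xi$. The \defn{size} of $S$ is $|S|=\sum d_\xi$, summed over geometric points. Its \defn{weight} is the product over closed points
\[
\wt(S)=\prod_\xi(-1)^{d_\xi}q^{\binom{d_\xi}{2}\deg\xi}.
\]
Its \defn{span} is the subspace $L(S)\subseteq A\otimes V$ with $\ol{L(S)}=\sum_\xi\xi\otimes U_\xi$. Subspaces of this form are called \defn{spanned}.
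\end{definition}

Note that $\dim L(S)\le|S|$. Define the power series
\[
\nu_L(t)=\sum_{S:\,L(S)=L}\wt(S)\,t^{|S|},\qquad z_L(t)=\sum_{L'\subseteq L}\nu_{L'}(t).
\]
For a variety $Y$ over $\FF_q$, let $z_Y(t)=\prod_{y}(1-t^{\deg y})$, the product being over closed points. This is the reciprocal of the zeta function of $Y$. The $q$-binomial theorem, applied at each closed point of $\PP^2$, gives
\begin{equation}\label{eq:zL}
z_L(t)=\prod_{\xi}\ \prod_{0\le i<\dim K_\xi(L)}\bigl(1-(q^it)^{\deg\xi}\bigr)=\prod_{i\geq0}z_{Y_i}(q^it),
\end{equation}
where $Y_i$ is the closed set on which $\dim K_\xi(L)>i$.

Define numbers $\omega(L)$ by $\sum_{L'\subseteq L}\omega(L')=\one_L$. If we allow only configurations supported on a sufficiently large finite set of points, then \eqref{eq:zL} becomes a finite product whose value at $t=1$ is $\one_L$, for every $L$. Under that restriction $\nu_L(1)$ therefore becomes $\omega(L)$. Now put
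\[
G_k(t,u)=\sum_{L}\nu_L(t)u^{\dim L},\qquad \widetilde G_k(u)=\sum_L\omega(L)u^{\dim L},
\]
with both sums over all $L\subseteq A\otimes\FF_q^k$, and put
\[
W_k(s)=\prod_{j=0}^{k-1}z_{\PP^2}(q^js)=\prod_{i=0}^2\prod_{j=0}^{k-1}(1-q^{i+j}s).
\]
A random $M$ vanishes on $L$ with probability $q^{-n\dim L}$. Hence $G_k(t,q^{-n})$ is the average of $z_{\ker M}(t)$, and
\begin{equation}\label{eq:count}
\NN_{3,n,k}=q^{3nk}\,\widetilde G_k(q^{-n}).
\end{equation}
The product formula is the assertion that $\widetilde G_k=W_k$.

\begin{lemma}\label{lem:recip}\hfill
\begin{enumerate}[label=(\alph*)]
\item For all $n,k\geq0$ we have $W_n(s)\,G_k(q^ns,q^{-n})=W_k(s)\,G_n(q^ks,q^{-k})$.
\item If $k\le2$, or if $u\in\{1,q^{-1},q^{-2}\}$, then $G_k(t,u)=W_k(tu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:zL},
\[
W_n(s)\,z_{\ker M}(q^ns)=\prod_\xi\ \prod_{0\le i<n+k-\op{rank}M(\xi)}\bigl(1-(q^is)^{\deg\xi}\bigr).
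\]
The right side does not change when the faces of $M$ are transposed. Averaging over $M$ proves (a).

For (b), let $k\le2$. We claim that $z_L$ is a polynomial of degree at most $\dim L$. By \eqref{eq:zL} we have $z_L=z_Z$, where $Z=\PP(L)\cap(\PP(A)\times\PP(V))$. This settles the case $k\le1$.

For $k=2$, the fiber of $Z$ over $y\in\PP(V)$ is the projectivized kernel of the map $\ol L\to\ol A\otimes(\ol V/y)$. These maps form a pencil with no common kernel. If $r_y$ is the nullity at $y$ and $r$ is the generic nullity, then $z_Z$ is a polynomial of degree $2r+\sum_y(r_y-r)$. This quantity is additive over the blocks of Kronecker's normal form \cite[Ch.~XII]{gantmacher}. A square block contributes $1$, a $(j+1)\times j$ block contributes $0$, and a $j\times(j+1)$ block contributes $2$. In the last case $j\geq1$, as there is no common kernel. So each block contributes at most its number of columns, which proves the claim.

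By induction on $L$, we get $\deg\nu_L\le\dim L$. Since $t^{\dim L}$ divides $\nu_L$, the series $G_k(t,u)$ depends only on $tu$. Moreover $G_k(t,1)=z_{A\otimes V}(t)=W_k(t)$. This proves (b) for $k\le2$. The other half of (b) follows from (a) with $n\le2$.
\end{proof}

\subsection{Primitive subspaces}

For $V'\subseteq V$, put $e_L(V')=\dim\bigl(L\cap(A\otimes V')\bigr)-\dim V'$. We have
\begin{equation}\label{eq:super}
e_L(V')+e_L(V'')\le e_L(V'\cap V'')+e_L(V'+V''),
\end{equation}
so the subspaces that maximize $e_L$ are closed under intersection.

\begin{definition}
The \defn{excess} $e(L)$ is the maximum value of $e_L$. The \defn{core} of $L$ is the smallest subspace of $V$ at which this value is attained. We call $L$ \defn{primitive} if its core is $V$.
\end{definition}

The excess is nonnegative and weakly increases with $L$. If $L$ is primitive, then $\dim L=\dim V+e(L)$, and every proper subspace of $L$ has smaller excess.

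Let $H_b(t,u)$ and $\widetilde H_b(u)$ be the parts of $G_b(t,u)$ and $\widetilde G_b(u)$ contributed by primitive subspaces. Write $(x)_j=\prod_{i=0}^{j-1}(x-q^i)$, and let
\[
\Pi(w)=\sum_{j\geq0}\pi_jw^j=\prod_{i\geq1}z_{\PP^2}(q^{-i}w).
\]
Then $W_k(s)=\Pi(q^ks)/\Pi(s)$. The next lemma is a factorization of Harder--Narasimhan type; compare \cite{reineke}.

\begin{lemma}\label{lem:factor}
For every $k\geq0$,
\begin{equation}\label{eq:factor}
G_k(t,u)=\sum_{b,j\geq0}\frac{(q^k)_{b+j}}{|\GL_b|}\,\pi_j\,(tu)^j\,H_b(t,u).
\end{equation}
The same identity holds with $\widetilde G_k(u)$, $u^j$, and $\widetilde H_b(u)$ in place of $G_k$, $(tu)^j$, and $H_b$.
\end{lemma}

\begin{proof}
Call a configuration $S$ \defn{direct} if the sum $\sum U_\xi$ is direct. We first show that this is equivalent to $e(L(S))=0$. A general linear form $\ell$ on $\ol A$ gives a surjection $\ell\otimes1:\ol{L(S)}\to\sum U_\xi$. If $S$ is direct, this map is injective, and so $e(L(S))=0$. Conversely, if $e(L(S))=0$, then the map is bijective by a dimension count. For a second general form $\ell'$, the operator $(\ell'\otimes1)(\ell\otimes1)^{-1}$ then acts on the nonzero $U_\xi$ by the distinct scalars $\ell'(\xi)/\ell(\xi)$. So $S$ is direct.

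Now fix $V_0\subseteq V$ of dimension $b$. Given $S$, with span $L$, let $S_0=(U_\xi\cap\ol V_0)$ and let $S_1$ be the image of $S$ in $V/V_0$. By \eqref{eq:super}, $V_0$ is the core of $L$ if and only if
\[
e_L(V')\le e_L(V_0)\ \text{ for all }V'\supseteq V_0,\qquad e_L(V')<e_L(V_0)\ \text{ for all }V'\subsetneq V_0 .
\]
For $V'\supseteq V_0$ we have $e_L(V')-e_L(V_0)=e_{L(S_1)}(V'/V_0)$. So the first condition says that $S_1$ is direct. In that case $L\cap(A\otimes V_0)=L(S_0)$ and $\dim L=\dim L(S_0)+|S_1|$. The second condition then says that $L(S_0)$ is primitive in $A\otimes V_0$.

Fix $S_0$ and $S_1$. At a closed point $\xi$ where they have dimensions $d$ and $d'$, there are $q^{d'(b-d)\deg\xi}$ choices of $U_\xi$. Since $\binom{d+d'}2=\binom d2+\binom{d'}2+dd'$, the configurations $S$ that give $S_0$ and $S_1$ have total weight $\wt(S_0)\wt(S_1)q^{b|S_1|}$.

It remains to sum over $S_1$ and $V_0$. Prescribe the dimensions $d'_\xi$, with total size $j$. A direct configuration with these dimensions, together with a basis over the residue field at each closed point, amounts to a list of $j$ independent vectors in $V/V_0$. There are $(q^{k-b})_j$ such lists. We divide by the number of bases and apply Euler's identity
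\[
\sum_{d\geq0}\frac{(-1)^dq^{\binom d2}w^d}{|\GL_d|}=\prod_{i\geq1}(1-q^{-i}w)
\]
over each residue field. This shows that the direct configurations of size $j$ have total weight $\pi_j\,(q^{k-b})_j$. There are $(q^k)_b/|\GL_b|$ choices of $V_0$, and $(q^k)_b\,q^{bj}\,(q^{k-b})_j=(q^k)_{b+j}$. This proves \eqref{eq:factor}.

For the second identity, repeat the argument with configurations supported on a large finite set that contains all points of degree at most $k$, and put $t=1$. This restriction excludes no direct configuration.
\end{proof}

\subsection{Subspaces of small excess}

Call $L$ \defn{tame} if $z_L$ is a polynomial of degree at most $\dim L+\binom{e(L)}2$ and $z_L(1)=\one_L$. We will see that the first obstruction to tameness is a cubic curve.

Let $R=\op{Sym}A^*$. To $L$ we attach the graded module $N_L=(R\otimes V^*)/R\,L^\perp$, whose parts of degrees $0$ and $1$ are $V^*$ and $L^*$. The associated sheaf $Q_L$ on $\PP^2$ is globally generated, and its fiber at $\xi$ is $K_\xi(L)^*$. By \eqref{eq:zL}, the series $z_L$ depends only on $Q=Q_L$, and we also write it as $z_Q$.

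Call a plane cubic \defn{semistable} if it is reduced and has at worst ordinary nodes; it may be smooth or reducible. Let $\QQ_b$ be the set of isomorphism classes of pure one-dimensional sheaves $Q$ on $\PP^2$, defined over $\FF_q$, such that the support of $Q$ is a semistable cubic, $\chi(Q(i))=3i+b$, and $H^1(Q(-1))=0$.

\begin{prop}\label{prop:tame}\hfill
\begin{enumerate}[label=(\alph*)]
\item Every subspace of excess at most $2$ is tame.
\item If $L\subseteq A\otimes\FF_q^b$ is primitive of excess $3$, then $L$ is tame or $Q_L\in\QQ_b$.
\item Each $Q\in\QQ_b$ is isomorphic to $Q_L$ for exactly $|\GL_b|/|\Aut Q|$ primitive subspaces $L\subseteq A\otimes\FF_q^b$ of excess $3$.
\end{enumerate}
\end{prop}

We first bound the degree of $z_Q$. A reduced plane curve of degree at most $3$ that is not a semistable cubic is a line, a smooth conic, two or three concurrent lines, a conic with a tangent line, or a cuspidal cubic. Each of these consists of a rational point and some disjoint affine lines permuted by Frobenius. So if $Y$ is $\PP^2$, a finite set, or the union of such a curve with a finite set, then $z_Y$ is a polynomial whose degree is the Euler characteristic of $Y$. It vanishes at $t=1$ unless $Y$ is empty.

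For a coherent sheaf $T$, let $\gamma(T)$ be the sum over $i\geq0$ of the Euler characteristics of the sets where the fiber of $T$ has dimension greater than $i$. When all these sets are of the kinds just listed, $\gamma(Q_L)$ is the degree of $z_L$. If $T_0\subseteq T$ has finite length, then
\begin{equation}\label{eq:finite}
\gamma(T)\le\gamma(T/T_0)+\chi(T_0).
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $T$ be a globally generated sheaf on $\PP^2$ over $\ol\FF_q$ with Hilbert polynomial $\delta i+\chi(T)$, where $\delta\le3$. If its support contains no semistable cubic, then $\gamma(T)\le\chi(T)+\binom{\delta+1}2$.
\end{lemma}

\begin{proof}
We induct on $\delta$. By \eqref{eq:finite} we may assume that $T$ is pure of dimension one. If its support contains no line, then $T$ has rank one on a smooth conic or a cuspidal cubic. In that case $\gamma(T)\le3$, and $\chi(T)\geq0$ because $T$ has a nonzero section. So the bound holds.

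Otherwise, let $l=0$ be a line in the support, and let $r\geq1$ be the rank of $T/lT$ on this line. The sheaf $T/lT$ is the sum of a sheaf of finite length and $r$ line bundles of nonnegative degree. Hence $\gamma(T/lT)\le\chi(T/lT)+r$. The sheaf $T'=(lT)(1)$ is a quotient of $T$, so it is globally generated. It has multiplicity $\delta-r$, and $\chi(T')=\chi(T)-\chi(T/lT)+\delta-r$.

The fiber dimensions of $T$ agree with those of $T/lT$ on the line, and with those of $T'$ off it. Closed subsets of a line have nonnegative Euler characteristic. Therefore
\[
\gamma(T)\le\gamma(T/lT)+\gamma(T')\le\chi(T)+\delta+\binom{\delta}{2}=\chi(T)+\binom{\delta+1}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Replacing $L$ by its largest spanned subspace changes none of the $K_\xi(L)$. If $L$ is primitive and not spanned, this replacement lowers the excess. So for (a) and (b) we may assume that $L$ is spanned. We may also assume that $\sum_\xi K_\xi(L)=\ol V$, by shrinking $V$; in the primitive case this is automatic.

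Write $b=\dim V$, $e=\dim L-b\le e(L)\le 3$, $N=N_L$, and $Q=Q_L$. Extend scalars and choose a general linear form $\ell$. The map $\ell\otimes1:\ol L\to\ol V$ is onto, so $N/\ell N$ has dimensions $b$ and $e$ in degrees $0$ and $1$. This module is presented by a matrix of linear forms in two variables. By Kronecker's normal form it is a direct sum of modules whose Hilbert functions have the forms
\[
\text{(i) } j,\,j+1,\,j+2,\dots\qquad\text{(ii) } j,\,j,\,j,\dots\qquad\text{(iii) } j,\,j-1,\dots,1,0,0,\dots
\]
with $j\geq1$. Let $f$ be the total dimension in degree $1$ of the summands of type (iii). We have
\begin{equation}\label{eq:hilb}
\dim N_i\le\sum_{a=0}^i\dim(N/\ell N)_a ,
\end{equation}
and the Hilbert polynomial of $N/\ell N$ is $\chi(Q(i))-\chi(Q(i-1))$. Taking $i$ large in \eqref{eq:hilb} gives
\begin{equation}\label{eq:chi}
\chi(Q)\le b+\binom{f+1}2 .
\end{equation}
In the first two cases below, every $Y_i$ is of a kind listed above. So tameness follows once we show that $\gamma(Q)\le b+\binom{e+1}2=\dim L+\binom e2$.

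\emph{Case 1: there is a summand of type (i).} Such a summand contributes at least $2$ to $e$, so it is unique and $e\geq2$. The sheaf $Q$ has rank $1$ and first Chern class $e-2-f\le1$. Let $T$ be its torsion subsheaf. As $Q/T$ is globally generated, it is $\OO$, $\OO(1)$, or $I_\xi(1)$ for a point $\xi$.

If $Q/T=\OO$, then a global section splits $Q$ as $\OO\oplus T$. Here $T$ is globally generated of multiplicity at most $1$, so $\gamma(Q)\le\chi(Q)+3$ by Lemma~\ref{lem:gamma}. Otherwise $T$ has finite length, and $\gamma(Q)\le\chi(Q)+2$ by \eqref{eq:finite}. Since $f\le e-2\le1$, inequality \eqref{eq:chi} gives $\gamma(Q)\le b+e+1\le b+\binom{e+1}2$.

\emph{Case 2: there is no summand of type (i), and the support of $Q$ contains no semistable cubic.} Now $Q$ has multiplicity $e-f$. By Lemma~\ref{lem:gamma} and \eqref{eq:chi},
\[
\gamma(Q)\le b+\binom{f+1}2+\binom{e-f+1}2\le b+\binom{e+1}2 .
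\]

\emph{Case 3: there is no summand of type (i), and the support contains a semistable cubic.} Then $e=3$ and $f=0$. This cannot happen in (a), so $L$ is primitive. The summands of type (iii) are copies of the residue field in degree $0$.

Let $N'$ be the quotient of $N$ by its largest submodule of Krull dimension at most $1$. It is defined over $\FF_q$, and $\ell$ is a nonzerodivisor on it. The surjection $N/\ell N\to N'/\ell N'$ is bijective in large degrees, where both sides have dimension $3$. A general linear form acts injectively on the summands of type (ii), so the surjection is bijective in all positive degrees. Thus $\dim N'_i=\dim N'_0+3i$.

The subspace $V'=(N'_0)^*$ of $V$ satisfies $(N'_1)^*\subseteq L\cap(A\otimes V')$, so $e_L(V')\geq3$. Primitivity forces $V'=V$, and then \eqref{eq:hilb} forces $N=N'$. Hence $Q$ is pure, with Hilbert polynomial $3i+b$. Every summand of $N/\ell N$ has a linear free resolution, and therefore so does $N$. By the standard properties of Castelnuovo--Mumford regularity \cite[Ch.~4]{eisenbud}, we get $H^1(Q(-1))=0$ and $N=\bigoplus_{i\geq0}H^0(Q(i))$. So $Q\in\QQ_b$. This completes (a) and (b).

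For (c), let $Q\in\QQ_b$. Then $Q$ is $0$-regular, so $\bigoplus_{i\geq0}H^0(Q(i))$ is generated in degree $0$ with linear relations. Each basis of $H^0(Q)$ therefore identifies this module with $N_L$ for a unique $L\subseteq A\otimes\FF_q^b$, of dimension $b+3$.

Suppose $e_L(V')\geq3$ for a proper subspace $V'$. Then $U=(V')^\perp\subseteq H^0(Q)$ is nonzero and satisfies $\dim A^*U\le\dim U$. After extending scalars, $A^*U=\ell U$ for a nonzerodivisor $\ell$. So $U$ generates a submodule with constant Hilbert function, contradicting the purity of $Q$. Hence $L$ is primitive of excess $3$.

Conversely, let $L$ be primitive of excess $3$ with $Q_L\cong Q$. By Cases 1 and 2, the support of $Q$ does not occur for a subspace of smaller excess. So $L$ is spanned, and Case 3 shows that it comes from a basis of $H^0(Q)$. Finally, $\Aut Q$ acts freely on these bases, and two bases give the same $L$ exactly when they lie in the same orbit.
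\end{proof}

\begin{cor}\label{cor:nu}
If $e(L)\le2$, then $\nu_L$ is a polynomial of degree at most $\dim L+1$, and $\nu_L(1)=\omega(L)$. If $L$ is primitive of excess $3$, then $z_L-\nu_L$ is a polynomial of degree at most $\dim L$ whose value at $1$ is $\one_L-\omega(L)$.
\end{cor}

\begin{proof}
In both cases all proper subspaces of $L$ have excess at most $2$. Apply Proposition~\ref{prop:tame}(a) and induction to the identity $z_L-\nu_L=\sum_{L'\subsetneq L}\nu_{L'}$.
\end{proof}

\subsection{Counting sheaves on cubics}

Put $B_b(t)=\sum_{Q\in\QQ_b}z_Q(t)/|\Aut Q|$. We write $[t^n]$ for the coefficient of $t^n$. The quantity computed in the next two lemmas will be the error term in Theorem~\ref{thm:three}.

\begin{lemma}\label{lem:sheaves}
With $C$ running over the semistable cubics in $\PP^2$ defined over $\FF_q$,
\[
[t^{11}]\Bigl(B_3(t)-\frac{B_5(t)}{1-t}\Bigr)=-\frac{q}{q-1}\sum_C[t^{10}]\,z_C(t).
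\]
\end{lemma}

\begin{proof}
Fix $C$. We will find polynomials $J_3$ and $J_5$ such that the sheaves supported on $C$ contribute $z_C\cdot(J_3-1)/(q-1)$ to $B_3$ and $z_CJ_5/(q-1)$ to $B_5$. It then suffices to show that
\begin{equation}\label{eq:remainder}
\frac{z_C(t)}{1-t}\Bigl((1-t)(J_3-1)-J_5+qt(1-t)\Bigr)
\end{equation}
is a polynomial of degree less than $11$.

Suppose $C$ is smooth, with $q+1-a$ rational points. Then $z_C=(1-t)(1-qt)/(1-at+qt^2)$. The sheaf $Q(-1)$ may be any line bundle of degree $b-3$ other than $\OO_C$, so $J_3=J_5=q+1-a$. The expression \eqref{eq:remainder} equals $qt-1$.

Suppose $C$ is singular. Over $\ol\FF_q$ it is a cycle of $r\le3$ rational curves with $r$ nodes. Let $\epsilon=1$ if Frobenius preserves the orientation of the cycle, and let $\epsilon=-1$ otherwise. Counting points gives
\begin{equation}\label{eq:nodal}
z_C(t)=y_C(t)\,\frac{1-t}{1-\epsilon t},\qquad y_C(t)=\prod_{o}\bigl(1-(qt)^{|o|}\bigr),
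\end{equation}
where $o$ runs over the Frobenius orbits of components.

We use the standard description of torsion-free sheaves of rank one on a nodal curve \cite{OS}. There is a unique Frobenius-stable set $\Theta$ of nodes such that $Q(-1)$ is the direct image of a line bundle $\LL$ on the curve $C_\Theta$ obtained by normalizing $C$ at $\Theta$, and $\LL$ is unique. The fibers of $Q$ have dimension $2$ on $\Theta$ and dimension $1$ elsewhere on $C$. So $z_Q(t)=z_C(t)z_\Theta(qt)$, and $\Aut Q=H^0(\OO_{C_\Theta})^\times$. By Lang's theorem, each Frobenius-invariant multidegree is taken by $p_\Theta$ line bundles over $\FF_q$, where $p_\emptyset=q-\epsilon$ and $p_\Theta=1$ for $\Theta\neq\emptyset$.

Let $x_i-1$ be the degree of $\LL$ on the $i$th component. The condition $\chi(\LL)=b-3$ reads
\begin{equation}\label{eq:sumx}
x_1+\dots+x_r=b-3+r-|\Theta|.
\end{equation}
Call a solution \defn{admissible} if all $x_i\geq0$ and no node of $C_\Theta$ joins two components with $x_i=0$. We claim that $H^1(\LL)=0$ if and only if $(x_i)$ is admissible and $Q(-1)\not\cong\OO_C$.

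Indeed, $H^1(\LL)=0$ means that all $x_i\geq0$ and that the gluing conditions at the nodes of $C_\Theta$ are independent on $\bigoplus_iH^0(\PP^1,\OO(x_i-1))$. So the stated conditions are necessary. Conversely, suppose that $(x_i)$ is admissible and that there is a dependence. For each component it involves, $x_i$ is less than the number of points it involves on the normalization of that component. Thus the dependence cannot involve a single node joining two components. Nor can it involve a path with two nodes, since that would give $\sum x_i\le1$, contrary to \eqref{eq:sumx}. So it involves the whole cycle. Then \eqref{eq:sumx} forces all $x_i=1$, and a line bundle of multidegree zero with nonzero cohomology is trivial. This proves the claim.

Let $a_{\Theta,b}$ be the number of Frobenius-invariant admissible solutions. We may now take
\[
J_b(t)=\sum_\Theta a_{\Theta,b}\,\frac{(q-1)\,p_\Theta}{|H^0(\OO_{C_\Theta})^\times|}\,z_\Theta(qt),
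\]
which has degree at most $3$. At $t=\epsilon$, the term indexed by $\Theta$ is $\pm(q-\epsilon)a_{\Theta,b}$. The table gives $J_b(\epsilon)/(q-\epsilon)$ for each type of cubic, with one term for each possible value of $|\Theta|$, in increasing order.
\[
\begin{array}{l|r|l|l}
C&\epsilon&b=3&b=5\\\hline
\text{irreducible, split node}&1&1-1&1-1\\
\text{conic and line, rational nodes}&1&3-4+1&5-8+3\\
\text{triangle, three rational sides}&1&7-12+6-1&18-39+27-6\\
\text{triangle, no rational side}&1&1-1&0-0\\\hline
\text{irreducible, nonsplit node}&-1&1+1&1+1\\
\text{conic and line, conjugate nodes}&-1&3-1&5-3\\
\text{triangle, one rational side}&-1&1+2-0-1&2+3-1-2
\end{array}
\]
So $J_3(\epsilon)=J_5(\epsilon)=(1-\epsilon)(q+1)$ in every case. It follows that the second factor of \eqref{eq:remainder} vanishes at $t=\epsilon$. By \eqref{eq:nodal}, the expression \eqref{eq:remainder} is a polynomial of degree at most $6$.
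\end{proof}

For an elliptic curve $E$ over $\FF_q$ with $q+1-a$ rational points, define $\sigma_j(E)$ by $\sum_j\sigma_j(E)t^j=1/(1-at+qt^2)$. The Eichler--Selberg trace formula, in the form due to Birch and Ihara \cite{birch,ihara} (see also \cite{KP}), gives
\begin{equation}\label{eq:ES}
\sum_E\frac{\sigma_8(E)}{|\Aut E|}=-1,\qquad\sum_E\frac{\sigma_{10}(E)}{|\Aut E|}=-1-\tau_q .
\end{equation}
The sums are over $\FF_q$-isomorphism classes, and $\Aut E$ is the group of $\FF_q$-automorphisms fixing the origin. The corresponding sum for $\sigma_9$ is zero, by quadratic twisting.

\begin{lemma}\label{lem:cubics}
We have $\sum_C[t^{10}]\,z_C(t)=-\tau_q\,|\PGL_3|$.
\end{lemma}

\begin{proof}
An elliptic curve $E$ has $|E(\FF_q)|$ line bundles of degree $3$, so it has $|E(\FF_q)|\,|\PGL_3|$ embeddings as a plane cubic. The underlying curve has $|E(\FF_q)|\,|\Aut E|$ automorphisms. Hence $|\PGL_3|/|\Aut E|$ smooth cubics are isomorphic to $E$. For each of them $[t^{10}]z_C=\sigma_{10}-(q+1)\sigma_9+q\sigma_8$. By \eqref{eq:ES}, the smooth cubics contribute $-(\tau_q+q+1)|\PGL_3|$.

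By \eqref{eq:nodal}, a singular cubic contributes $0$ if $\epsilon=1$ and $2y_C(-1)$ if $\epsilon=-1$. There are three types with $\epsilon=-1$.
\begin{itemize}
\item An irreducible one is given by its node, its tangent cone, and the cubic part of its equation at the node. There are $[3]_q\binom q2(q^4-q^2)=|\PGL_3|/2$ of these, and $y_C(-1)=1+q$.
\item There are $(q^5-q^2)\binom q2=|\PGL_3|/(2(q+1))$ unions of a smooth conic and a line meeting it in two conjugate points. For these, $y_C(-1)=(1+q)^2$.
\item There are $[3]_q\binom q2q^2=|\PGL_3|/(2(q^2-1))$ triangles with exactly one rational side. For these, $y_C(-1)=(1+q)(1-q^2)$.
\end{itemize}
Together they contribute $(1+1-1)(q+1)|\PGL_3|$, and the lemma follows.
\end{proof}

\subsection{Completing the enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The system \eqref{eq:factor} is unitriangular. So there are unique polynomials $H^\circ_b$ such that it holds with $W_k(tu)$ and $H_b^\circ(tu)$ in place of $G_k$ and $H_b$. Put
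\[
\rho_b(t,u)=H_b(t,u)-H^\circ_b(tu),\qquad\widetilde\rho_b(u)=\widetilde H_b(u)-H^\circ_b(u).
\]
The same system expresses $G_k(t,u)-W_k(tu)$ in terms of the $\rho_b$, and $\widetilde G_k-W_k$ in terms of the $\widetilde\rho_b$. By Lemma~\ref{lem:recip}(b), $\rho_b=0$ for $b\le2$, and every $\rho_b$ is divisible by
\[
\phi(u)=(1-u)(1-qu)(1-q^2u).
\]

\emph{Step 1: the low-order terms vanish.} The coefficient $[t^nu^d]\rho_b$ is zero if $d>n$. By Corollary~\ref{cor:nu}, it is also zero if $d\le\min(b+2,n-2)$. For $n\le b+5$, the polynomial $[t^n]\rho_b$ therefore involves only $u^{n-2}$, $u^{n-1}$, and $u^n$. Being divisible by $\phi$, it vanishes. For $n\geq b+6$, it is divisible by $u^{b+3}$. So $u^{b+3}$ divides $\rho_b$, and
\begin{equation}\label{eq:kappa}
\rho_b(t,u)=\kappa_b\,t^{b+6}u^{b+3}\phi(u)+O(t^{b+7})
\end{equation}
for some number $\kappa_b$. For $d\le b+2$, Corollary~\ref{cor:nu} shows that $[u^d]\widetilde\rho_b$ is the value of $[u^d]\rho_b$ at $t=1$. Hence $u^{b+3}$ also divides $\widetilde\rho_b$.

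\emph{Step 2: the case $k\le4$.} We have $\widetilde\rho_0=0$. Let $k\geq1$, and suppose that $\widetilde\rho_b=0$ for all $b<k$. Then $\widetilde G_k-W_k=\widetilde\rho_k$ has degree at most $3k$ and is divisible by $u^{k+3}$. For $0\le n\le k+1$ there are no nondegenerate hypermatrices, so both $\widetilde G_k$ and $W_k$ vanish at $q^{-n}$. This accounts for $2k+5$ roots. By induction, $\widetilde G_k=W_k$ for $k\le4$, and
\begin{equation}\label{eq:D}
\widetilde G_5(u)-W_5(u)=D\,u^8\prod_{i=0}^6(1-q^iu),\qquad\text{where }D=[u^8]\widetilde\rho_5 .
\end{equation}

\emph{Step 3: the value of $\kappa_5$.} The series $\rho_3=G_3(t,u)-W_3(tu)$ has degree at most $9$ in $u$. So $\rho_3=g(t)u^6\phi(u)$ for a power series $g$. Lemma~\ref{lem:recip}(a) with $n=3$ now says that, for $x=q^k$,
\[
\sum_{b,j\geq0}\frac{(x)_{b+j}}{|\GL_b|}\,\pi_j\,s^j\,\rho_b(q^3s,q^{-3})=\frac{\Pi(xs)\,g(xs)}{\Pi(s)\,W_3(s)}\cdot\frac{(x)_3}{x^9}.
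\]
By \eqref{eq:kappa}, $\rho_b(q^3s,q^{-3})=\kappa_b|\GL_3|s^{b+6}+O(s^{b+7})$. The coefficient of each $s^i$ on either side is thus a Laurent polynomial in $x$. As the identity holds for infinitely many $x$, it holds identically. Comparing the coefficients of $s^ix^{i-6}$ for all $i$ gives
\[
\Pi(w)\sum_b\frac{|\GL_3|}{|\GL_b|}\,\kappa_b\,w^{b+6}=\Pi(w)\,g(w).
\]
In particular, $\kappa_5=\frac{|\GL_5|}{|\GL_3|}[t^{11}]g$.

Now $[t^{11}]g=[t^{11}u^6]\rho_3$ is the sum of $[t^{11}]\nu_L$ over the primitive $L\subseteq A\otimes\FF_q^3$ of excess $3$. By Corollary~\ref{cor:nu} we may replace $\nu_L$ by $z_L$. The tame subspaces have $\deg z_L\le9$ and contribute nothing. So Proposition~\ref{prop:tame} gives
\[
\kappa_5=|\GL_5|\,[t^{11}]B_3(t).
\]

\emph{Step 4: the value of $D$.} For a power series $F$, let $\Sigma(F)=[t^{11}]\frac{F}{1-t}$ be the sum of its coefficients through degree $11$. Let $L$ run over the primitive subspaces of $A\otimes\FF_q^5$ of dimension $8$. By \eqref{eq:kappa}, $\kappa_5=\Sigma([u^8]\rho_5)$. The contribution of $H_5^\circ$ cancels in $\kappa_5-D$, and Corollary~\ref{cor:nu} gives
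\[
\kappa_5-D=\sum_L\bigl(\Sigma(\nu_L)-\omega(L)\bigr)=\sum_L\bigl(\Sigma(z_L)-\one_L\bigr).
\]
If $L$ is tame, then $\deg z_L\le11$ and its summand is zero. If $Q_L\in\QQ_5$, then $\one_L=0$. By Proposition~\ref{prop:tame}, the sum is $|\GL_5|\,\Sigma(B_5)$. Lemmas~\ref{lem:sheaves} and~\ref{lem:cubics} now give
\[
D=|\GL_5|\,[t^{11}]\Bigl(B_3-\frac{B_5}{1-t}\Bigr)=q\,\tau_q\,|\PGL_3|\,|\PGL_5| .
\]
The theorem follows from \eqref{eq:count} and \eqref{eq:D}.
\end{proof}

Corollary~\ref{cor:column} carries the failure of the product formula to larger formats.

\begin{cor}\label{cor:nonpoly}
For $k\geq5$, let $P_k$ be the plane partition of format $3\times(k+2)\times k$ with heights $h_{ij}=\max(7,i+j-1)$. Then
\[
\NN(P_k)=\NN_{3,7,5}\prod_{j=6}^k\prod_{i=1}^3\bigl(q^{h_{ij}}-q^{i+j-2}\bigr),
\]
and this is not a polynomial function of $q$.
\end{cor}

\begin{proof}
The plane partition $P_5$ imposes no condition. Let $k\geq6$, and let $M$ respect $P_k$. In row $k+2$, only the entry in column $k$ of $M_3$ can be nonzero. If that entry is zero, then $M$ is degenerate. If it is nonzero, then $M(\xi)v=0$ implies $\xi_3v_k=0$. In that case $M$ is nondegenerate exactly when its first $k-1$ columns and its first two faces both form nondegenerate hypermatrices.

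There are $\NN(P_{k-1})$ choices for the first $k-1$ columns. By Corollary~\ref{cor:column}, each extends to the last columns of $M_1$ and $M_2$ in $(q^{h_{1k}}-q^{k-1})(q^{h_{2k}}-q^k)$ ways. There are $q^{k+2}-q^{k+1}$ choices for the last column of $M_3$. This proves the formula.

If $\NN(P_k)$ were a polynomial in $q$, then by Theorem~\ref{thm:three} $\tau_q$ would be a rational function of $q$. For $q=2^r$ we have $\tau_q=\beta^r+\beta'^{\,r}$, where $\beta$ and $\beta'$ are the nonreal roots of $x^2+24x+2^{11}$. Clearing denominators would give a nontrivial linear relation among geometric sequences in $r$ with the distinct ratios $2^i\beta$, $2^i\beta'$, and $2^i$. No such relation exists.
\end{proof}

\section{Further Research}\label{sec:further}

\subsection{Plane partitions in the two small formats}
For the formats $3\times5\times3$ and $3\times6\times4$, we have proved \eqref{eq:product} only for the empty plane partition. Does it hold for all plane partitions in these formats? Our reciprocity law would have to be refined to keep track of flags in $A$ and $V$.

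\subsection{Larger formats}
We have not determined $\NN_{3,k+2,k}$ for $k\geq6$, or $\NN_{m,m+k-1,k}$ for $m,k\geq4$. For three faces and $k\geq6$, our method requires subspaces of excess at least $4$, and hence sheaves on plane curves of degree at least $4$. Is the total count a polynomial in $q$ for any of these formats? The smallest undecided case is $4\times7\times4$.

\end{document}
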